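\documentclass[titlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\thispagestyle{empty}
\begin{center}
{\Large\bf Speeding-up of a moving system beyond the Lorentz factor\\[0.2cm]
and the ultimate accuracy of relativistic decay laws}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm} \noindent
{\large Abstract}\\

Relativistic quantum theory admits a moving system whose evolution is speeded up by the
Lorentz factor $\gamma$. The original relation involves a non-normalizable state. Here
normalized states are given whose survival probability is speeded up exactly by an
arbitrarily large factor. All factors possible at finite energy dispersion are found.
For detectors insensitive to position, the speeding-up can approach the Doppler factor
$\gamma(1+v)$ but cannot exceed it. The main result is the best accuracy with which a packet
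of a narrow spinless resonance can obey such a law, or the Einstein dilation. To leading
order it equals $0.331\,(u_0^2\Gamma/m_0)^{2/3}$, where $m_0$ is the mass, $\Gamma$ is the
width, and $u_0$ is the largest speed of the detector relative to the packet. Both the
exponent and the constant are sharp.
\end{titlepage}


\section{INTRODUCTION}
\label{intro}

A classical clock with velocity $\vec v$ runs slow by the factor $\gamma=(1-v^2)^{-1/2}$.
This is the Einstein dilation (ED). In quantum theory a clock is a nonstationary state,
and one may ask how its evolution changes when the state is boosted.

An unstable particle of sharp momentum obeys ED approximately \cite{St96,Sh04}, with
deviations at late times \cite{late}. Shirokov found the opposite behaviour for boosted
states \cite{Sh06,Sh08}. Using a derivation due to Hegerfeldt \cite{He}, he obtained
in \cite{Sh08}
\begin{equation}
\label{old}
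\langle L_v\varphi_0,e^{-iHt}L_v\Phi\rangle=\langle\varphi_0,e^{-iH\gamma t}\Phi\rangle .
\end{equation}
Here $L_v$ is the boost, $\Phi$ is a packet at rest, and $\varphi_0$ is a non-normalizable
vector of zero momentum. So the evolution is speeded up by the factor $\gamma$.

Fleming \cite{F09} traced (\ref{old}) to the tilt of the hyperplane on which the boosted
particle is undecayed. In \cite{F11} he calculated mean lifetimes for arbitrary hyperplanes
of preparation and detection. Stefanovich \cite{St06} and Alavi and Giunti \cite{AG}
recovered ED as an approximation for packets whose momentum spread lies well between
the width $\Gamma$ and the mass $m_0$; see also \cite{Ex,Gi}.

Each end of this range has its own correction. Edery \cite{Ed} found a correction to the
decay rate that is quadratic in the momentum spread. Gavassino and Giacosa \cite{GG} found
a loss of nondecay probability that is linear in the size of the packet. For a packet of
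Compton size their estimate is of order $\Gamma/m_0$. To my knowledge, the least possible
deviation of the whole decay curve has not been determined.

The relation (\ref{old}) is improved here in three steps. In Sect.~\ref{s2} an exact
speeding-up by more than $\gamma$ is obtained for the survival probability of normalized
states. In Sect.~\ref{s3} the detector is made insensitive to position, and the largest
possible speeding-up is found. Sect.~\ref{s4} contains the main result,
Eq.~(\ref{main}). It gives the optimal accuracy of the speeding-up and of ED, over all
packets and all times. The estimates of integral kernels are carried out in the Appendix.

The theory is assumed to carry a continuous unitary representation of the Poincar\'e
group, with energy $H$ and momentum $\vec P$ satisfying $H\ge|\vec P|$. The sign convention
for boosts is
\begin{equation}
\label{boost}
L_v^\dag HL_v=\gamma(H+\vec v\cdot\vec P).
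\end{equation}


\section{Normalized states with exactly speeded-up evolution}
\label{s2}

Let $\Phi$ be a normalized nonstationary state, and let $\mu$ be the distribution of
$k=(E,\vec p\,)$ in it. By (\ref{boost}), the survival probability of $L_v\Phi$ is
\begin{equation}
\label{S}
S(\vec v,t)=|\langle L_v\Phi,e^{-iHt}L_v\Phi\rangle|^2
=\Big|\int e^{-it\,\nu^Tk}d\mu(k)\Big|^2,\qquad \nu=\gamma(1,\vec v\,).
\end{equation}
We look for states such that, for all $\vec v$ and $t$,
\begin{equation}
\label{exact}
S(\vec v,t)=S(0,\kappa(\vec v)\,t),\qquad \kappa>0 .
\end{equation}

Suppose that the mass spectrum has an absolutely continuous part filling an interval
around $m_0$, e.g., a two-particle continuum. Then every probability density supported
near $(m_0,\vec0)$ is the distribution $\mu$ of some state.

Take any positive definite $4\times4$ matrix $\Sigma$ and put
$k=(m_0,\vec0)+\Sigma^{1/2}y$. Let $y$ have a spherically symmetric density in a
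sufficiently small ball of Euclidean $\mathbb R^4$. This state has zero average momentum.
By spherical symmetry, $\nu^T\Sigma^{1/2}y$ is distributed as
$(\nu^T\Sigma\nu)^{1/2}y_0$. Hence (\ref{exact}) holds with
\begin{equation}
\label{kap}
\kappa(\vec v)=\big(\nu^T\Sigma\,\nu/\Sigma_{00}\big)^{1/2}.
\end{equation}
In particular, $\Sigma={\rm diag}(1,c^2,c^2,c^2)$ with any $c>0$ gives
\begin{equation}
\label{fast}
S(\vec v,t)=S\big(0,\gamma\sqrt{1+c^2v^2}\;t\big).
\end{equation}
This is an exact relation between probabilities. The factor exceeds $\gamma$ and may be
arbitrarily large. The factor in (\ref{old}) is its limit as $c\to0$.

For the converse we need a standard property of $\mu$. It vanishes on any Borel set
$Z\not\ni0$ that meets each mass shell in a set of zero $d^3p$ measure. Indeed, for each
$k\ne0$ in the forward cone, the Lorentz transformations with $\Lambda k\in Z$ form a set
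of zero Haar measure. By Fubini's theorem, $\mu(\Lambda^{-1}Z)=0$ for almost all $\Lambda$.
This quantity is the expectation of a fixed projector in the transformed state. So it is
continuous in $\Lambda$ and vanishes at $\Lambda=1$.

Let $\langle H^2\rangle<\infty$ and let (\ref{exact}) hold. The $t^2$ terms in (\ref{S})
give (\ref{kap}), with $\Sigma$ the covariance matrix of $\mu$. This matrix is positive
definite, because by the above property $\mu$ is not carried by a hyperplane. So
\emph{(\ref{kap}) lists all exact laws of states with finite energy dispersion}.

A speeding-up beyond $\gamma$ is in fact a property of every nonstationary state with
$\langle H\rangle<\infty$. Put
$$
R(\vec v)=\int_0^\infty\frac{1-S(\vec v,t)}{t^2}\,dt
=\frac{\pi\gamma}{2}\iint|E-E'+\vec v\cdot(\vec p-\vec p\,')|\,d\mu\,d\mu' .
$$
As $|a+b|+|a-b|=2\max(|a|,|b|)$, we obtain
\begin{equation}
\label{R}
R(\vec v)+R(-\vec v)>2\gamma R(0),\qquad \vec v\ne0 .
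\end{equation}
To see that the inequality is strict, note that equality would require
$|\vec v\cdot(\vec p-\vec p\,')|\le|E-E'|$ throughout the support of $\mu$. Then $E$ would
determine $\vec v\cdot\vec p$ on the support. On each mass shell the support would meet
every sphere $|\vec p\,|={\rm const}$ in at most a circle. So $\mu$ would be concentrated
at $k=0$, and $\Phi$ would be stationary.

Under (\ref{exact}) one has $R(\vec v)=\kappa R(0)$, so
$\kappa(\vec v)+\kappa(-\vec v)>2\gamma$. Thus neither $\kappa=1/\gamma$ nor
$\kappa=\gamma$ is possible for the survival probability of such a state.


\section{Moving system observed by a moving detector}
\label{s3}

The probability $S$ also decreases because the packet leaves its initial place, cf.\
\cite{AG}. To exclude this, let the measured observable be a projector $Q$ that commutes
with $\vec P$. Denote
\begin{equation}
\label{Wu}
W_{\vec u}(t)=\|Qe^{-iHt}L_u\Phi\|^2,\qquad \gamma_u=(1-u^2)^{-1/2}.
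\end{equation}

Let the system move with velocity $\vec v$, and let the detector have velocity $\vec u$ in
the rest frame of the system. It then measures $L_vL_uQL_u^\dag L_v^\dag$. As in
\cite{F09,F11}, it tests the system on its own hyperplane of simultaneity, which crosses
the laboratory time axis at $t$. The probability of a positive answer is
$$
W(\vec v,\vec u;t)=\|QL_u^\dag L_v^\dag e^{-iHt}L_v\Phi\|^2 .
$$
The operator $L_u^\dag L_v^\dag HL_vL_u$ equals $\gamma\gamma_u(1+\vec v\cdot\vec u)H$ plus
a term linear in $\vec P$. The latter commutes with $Q$ and drops out. Therefore
\begin{equation}
\label{red}
W(\vec v,\vec u;t)=W_{-\vec u}(\gamma_u\kappa t),\qquad
\kappa=\gamma(1+\vec v\cdot\vec u).
\end{equation}
The law to be examined is
\begin{equation}
\label{law}
W(\vec v,\vec u;t)\cong W_0(\kappa t).
\end{equation}

At $\vec u=0$ this law is exact and is the packet form of (\ref{old}). At
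$\vec u=-\vec v$ the detector rests in the laboratory, $\kappa=1/\gamma$, and (\ref{law})
is ED. When $\vec v\cdot\vec u>0$, the speeding-up exceeds $\gamma$. The factors $\kappa$
fill the interval between $1/\kappa_{\max}$ and $\kappa_{\max}=\gamma(1+v)$. The factor
$\kappa$ itself is geometric, and no novelty is claimed for it; for mean lifetimes
see \cite{F11}. Our concern is the pointwise validity of (\ref{law}).

From now on we use the usual description of a spinless unstable particle, cf.\
\cite{Ex,St06,F11}. It is realized, e.g., by the Bakamjian--Thomas construction \cite{BT}.
States are functions of mass and momentum, square integrable with the measure
$\sigma(dm)\,d^3p$. Here $\sigma$ is the normalized mass distribution of the particle.
At mass $m$ the energy is $E_m=(m^2+\vec p^{\,2})^{1/2}$, and the boost is the unitary
operator $B_m$ induced by the Lorentz transformation of $\vec p$.

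Undecayed states $\Phi$ are normalized functions $f(\vec p\,)$ independent of $m$. The
projector $Q$ onto them is the average over $m$. Thus
\begin{equation}
\label{model}
W_{\vec u}(t)=\Big\|\int\sigma(dm)\,e^{-iE_mt}B_mf\Big\|^2 .
\end{equation}
The central mass $m_0$ is taken as the unit, and $E\equiv E_1$.

Let $g$ be a smooth normalized function supported in the unit ball. Put
$f=\delta^{-3/2}g(\vec p/\delta)$ with $\delta\le1$, and
$A_0(\tau)=\int e^{-im\tau}\sigma(dm)$. It is shown in the Appendix that, for any $\sigma$,
\begin{equation}
\label{any}
\big|W_{\vec u}(\gamma_u\tau)-|A_0(\tau)|^2\big|
\le C\int\sigma(dm)\min\big\{1,\,|m-1|(\delta^{-1}+\delta|\tau|)\big\},
\end{equation}
where $C$ depends only on $u$ and $g$. This is a quantitative form of the approximations of
\cite{St06,AG}. By (\ref{red}), every $\kappa<\kappa_{\max}$ in the above interval is
realized, as accurately as desired, by a sufficiently narrow line.

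No larger factor is available, whatever the interaction and spin. \emph{Let a state $\Psi$
contain only masses in an interval of length $\Delta m$ and only speeds $|\vec p\,|/E\le v$.
Let an observable $0\le{\cal O}\le1$ be invariant under translations along some spacelike
hyperplane. Then its expectation $W(t)$ obeys}
\begin{equation}
\label{limit}
|dW/dt|\le\kappa_{\max}\,\Delta m\,\sqrt{W(1-W)} .
\end{equation}

Indeed, ${\cal O}$ commutes with $\vec\pi=\vec P-\vec wH$ for some $|\vec w|<1$. The
four-momenta allowed for $\Psi$ form a compact set. For two of them with equal $\vec\pi$,
we have $\vec p-\vec p\,'=\vec w(E-E')$, where $E,E'$ denote their energies. So
$$
m^2-m'^2=(E-E')\big[(E-\vec w\cdot\vec p\,)+(E'-\vec w\cdot\vec p\,')\big].
$$
Since $E-|\vec p\,|\ge m/\kappa_{\max}$, this gives $|E-E'|\le\kappa_{\max}|m-m'|$.

Let $e(\vec\pi)$ be the least allowed energy at given $\vec\pi$, and zero if there is none.
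It commutes with $H$ and ${\cal O}$. So $W(t)$ is unchanged if $H$ is replaced by
$H'=H-e(\vec\pi)$. In the state $\Psi$ the values of $H'$ lie in
$[0,\kappa_{\max}\Delta m]$, whence $\Delta H'\le\kappa_{\max}\Delta m/2$. The
Mandelstam--Tamm inequality \cite{MT}, $|dW/dt|\le2\,\Delta H'\,\Delta{\cal O}$, together
with $(\Delta{\cal O})^2\le W(1-W)$, gives (\ref{limit}).

The constant in (\ref{limit}) cannot be lowered. By (\ref{limit}), the passage from $W=1$
to $W=0$ takes at least the time $\pi/(\kappa_{\max}\Delta m)$. Now let $\sigma$ give equal
weights to the masses $1$ and $1+\Delta m$, and take $\delta=\sqrt{\Delta m}\to0$. The
speeds in $L_v\Phi$ are at most $v+O(\delta)$. By (\ref{red}) and (\ref{any}),
$$
W(\vec v,\vec u;t)=\cos^2(\kappa\,\Delta m\,t/2)+O(\delta),\qquad
0\le t\le\pi/(\kappa\Delta m),
$$
and $\kappa$ may be arbitrarily close to $\kappa_{\max}$. Bounds of Doppler type for a
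different quantity, the relaxation rates of moving media, were obtained in \cite{Ga}.


\section{Ultimate accuracy of the speeding-up and of the dilation}
\label{s4}

Denote $b_h(z)=h/[\pi(z^2+h^2)]$. Consider a family of resonances whose width $\Gamma$
tends to zero. Let their mass densities be close to the Breit--Wigner form, in the
sense that
\begin{equation}
\label{eps}
\varepsilon\equiv\Gamma\ln\frac1\Gamma+\int_{-\infty}^{\infty}
|\sigma(m)-b_{\Gamma/2}(m-1)|\,dm=o(\Gamma^{2/3}).
\end{equation}
This holds, e.g., for the Breit--Wigner density cut off at a fixed threshold and
renormalized.

Fix $0<u_0<1$. The deviation of a packet from the law (\ref{law}) is
\begin{equation}
\label{D}
\begin{split}
D(f)&=\sup_{|\vec u|\le u_0,\ t\in\mathbb R}|W(\vec v,\vec u;t)-W_0(\kappa t)|\\
&=\sup_{|\vec u|\le u_0,\ \tau\in\mathbb R}|W_{\vec u}(\gamma_u\tau)-W_0(\tau)| .
\end{split}
\end{equation}
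The two forms agree by (\ref{red}). So $D$ does not depend on $\vec v$, and it is also the
deviation from ED for laboratory speeds up to $u_0$. The moving packet is compared with the
same packet at rest.

As packets at rest we admit all normalized $f$ with $\langle|\vec p\,|\rangle\le m_0$.
No smoothness or symmetry is assumed. \emph{Under the condition (\ref{eps}),}
\begin{equation}
\label{main}
\inf_fD(f)=\big(c_*+o(1)\big)\Big(\frac{u_0^2\,\Gamma}{m_0}\Big)^{2/3},\qquad
c_*=|a_1|\Big(\frac K{81}\Big)^{1/3}\approx0.331 .
\end{equation}
Here $a_1\approx-2.338$ is the first zero of the Airy function, and
\begin{equation}
\label{K}
K=\max_{s\ge0}|s-s^2/2|\,e^{-s}=(\sqrt2-1)\,e^{\sqrt2-2}.
\end{equation}
The maximum is reached at $s_0=2-\sqrt2$.

The derivation rests on a representation that holds uniformly in the packet and in time.
Write $\vec u=u\vec n$ with $0<u\le u_0$, and put
$$
s=\Gamma\tau,\qquad r(\vec p\,)=\frac1{E+\vec u\cdot\vec p}\,,\qquad
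h(\vec p\,)=\tfrac12\Gamma u\,r(\vec p\,),
$$
$$
M=b_{h(\vec p)+h(\vec p+z\vec n)}(z),\qquad
{\cal E}[X;f]=\frac12\int d^3p\int dz\;X\,|f(\vec p+z\vec n)-f(\vec p\,)|^2 .
$$
It is proved in the Appendix that
\begin{gather}
\label{rep0}
W_0(\tau)=\langle e^{-|s|/E}\rangle+O(\varepsilon),\\
\label{rep}
\tfrac12\big[W_{\vec u}(\gamma_u\tau)+W_{\vec u}(-\gamma_u\tau)\big]
=\langle e^{-r|s|}\rangle-{\cal E}\Big[M\cos\frac{sz}{\Gamma u};f\Big]+O(\varepsilon).
\end{gather}
The brackets denote averages in the state $f$. The constants in $O(\varepsilon)$ depend
only on $u_0$. The function $W_0$ is even, and so is $W_{\vec u}$ when $f$ is real.

For small momenta $M$ is close to $b_{\Gamma u}(z)$. For this kernel the Fourier
transformation gives
\begin{equation}
\label{G}
\begin{split}
{\cal E}\Big[b_{\Gamma u}\cos\frac{sz}{\Gamma u};f\Big]&=\langle G_s(\xi)\rangle,
\qquad \xi=\Gamma\,\vec u\cdot\vec x,\\
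G_s(\xi)&=e^{-|s|}-\tfrac12e^{-|s-\xi|}-\tfrac12e^{-|s+\xi|},
\end{split}
\end{equation}
where $\vec x$ is the position conjugate to $\vec p$. Considering $|s|\ge|\xi|$ and
$|s|<|\xi|$ separately, one finds, uniformly in $s$,
\begin{equation}
\label{Gs}
G_s(\xi)=\max(|\xi|-|s|,0)+O(\xi^2).
\end{equation}

We shall also use the operator
\begin{equation}
\label{airy}
\alpha\vec p^{\,2}+\beta|\vec x|,\qquad \alpha=Ku_0^2/9,\qquad \beta=\Gamma u_0/3 .
\end{equation}
Its ground state is proportional to ${\rm Ai}(|\vec x|/\ell+a_1)/|\vec x|$, with
$\ell=(\alpha/\beta)^{1/3}$. Its lowest eigenvalue is
$$
\lambda=|a_1|\,\alpha^{1/3}\beta^{2/3}=c_*(u_0^2\Gamma)^{2/3}.
$$
We must show that $\inf D=(1+o(1))\lambda$.

\medskip
\emph{The upper bound.} Take $f=\delta^{-3/2}g(\vec p/\delta)$ with $\delta=\Gamma^{1/3}$,
where $g$ is real, radial, smooth and compactly supported. In this part the constants may
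depend on $g$.

Suppose that $\vec p$ or $\vec p+z\vec n$ lies in the support of $f$. For $|z|\le1$ we have
$|M-b_{\Gamma u}|\le C(\delta+|z|)b_{\Gamma u}$. For $|z|>1$ both kernels are at most
$C\Gamma/z^2$. So replacing $M$ by $b_{\Gamma u}$ in (\ref{rep}) costs at most
$C\delta\langle G_0\rangle+O(\Gamma\ln\frac1\Gamma)$. This is $O(\varepsilon)$, because
$\langle G_0\rangle\le\langle|\xi|\rangle=O(\Gamma/\delta)$.

Now expand $e^{-r|s|}$ to second order in $\vec u\cdot\vec p$. The derivatives of
$e^{-|s|/y}$ near $y=1$ are bounded uniformly in $s$, so the remainder is $O(\delta^3)$.
Using isotropy, (\ref{Gs}) and $\langle\xi^2\rangle=O(\Gamma^{4/3})$, we get
\begin{equation}
\label{shape}
\begin{split}
W_{\vec u}(\gamma_u\tau)-W_0(\tau)={}&-\frac{u^2}3\langle\vec p^{\,2}\rangle
\Big(|s|-\frac{s^2}2\Big)e^{-|s|}\\
&-\big\langle\max(|\xi|-|s|,0)\big\rangle+O(\varepsilon).
\end{split}
\end{equation}

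The two terms act at different times. For $|s|\le\delta$ the first is $O(\delta^3)$.
For $|s|\ge\delta$ the second is at most $\langle\xi^2\rangle/\delta=O(\Gamma)$ in modulus.
As $\langle|\xi|\rangle=\Gamma u\langle|\vec x|\rangle/2$, it follows that
$$
D(f)\le\max\big\{3\alpha\langle\vec p^{\,2}\rangle,\
\tfrac32\beta\langle|\vec x|\rangle\big\}+O(\varepsilon).
$$
In the ground state of (\ref{airy}) both entries equal $\lambda$, by the virial theorem.
After scaling by $\delta$, that state is independent of $\Gamma$. It can be approximated by
admissible $g$ in the norm $\|g\|+\|\,|\vec p\,|g\|+\|\nabla g\|$. Hence
$\limsup\,(\inf D/\lambda)\le1$.

\medskip
\emph{The lower bound.} It suffices to consider packets with $D(f)=O(\Gamma^{2/3})$.
Set $u=u_0$. By (\ref{rep0}) and (\ref{rep}) at $s=0$ and at $s=s_0$,
\begin{align*}
D+O(\varepsilon)&\ge{\cal E}[M;f],\\
D+O(\varepsilon)&\ge\langle e^{-s_0/E}-e^{-rs_0}\rangle
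+{\cal E}\Big[M\cos\frac{s_0z}{\Gamma u};f\Big].
\end{align*}
Add these with the weights $2/3$ and $1/3$, and average over $\vec n$. Denoting this
average by a bar, we have
\begin{equation}
\label{cert}
D+O(\varepsilon)\ge\tfrac13\langle U\rangle+\overline{{\cal E}[M\omega;f]},
\end{equation}
where
$$
U(\vec p\,)=e^{-s_0/E}-\overline{e^{-s_0/(E+\vec u\cdot\vec p)}},\qquad
\omega=\frac13\Big(2+\cos\frac{s_0z}{\Gamma u}\Big)\ge\frac13 .
$$

Both terms in (\ref{cert}) are nonnegative. For the second this follows from $\omega>0$.
For the first, note that $e^{-s_0/y}$ is convex for $y<s_0/2$ and strictly concave for
$y>s_0/2$. Its tangent at $y=E\ge1$ takes the positive value $e^{-s_0/E}(1-s_0/E)$ at
$y=0$. So the tangent lies above the graph for all positive $y\ne E$. Since
$\overline{\vec u\cdot\vec p}=0$, we get $U>0$ for $\vec p\ne0$. Near the origin,
\begin{equation}
\label{U}
U=3\alpha\,\vec p^{\,2}\,\big(1+O(\vec p^{\,2})\big).
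\end{equation}

Fix a small $\eta>0$. By (\ref{cert}), $\langle U\rangle\to0$. So, for any fixed $\rho$,
the probability of $\eta/4\le|\vec p\,|\le\rho$ tends to zero. The probability of
$|\vec p\,|>\rho$ is at most $1/\rho$. Take a smooth function $0\le\chi\le1$ equal to $1$ for
$|\vec p\,|\le\eta/4$ and to $0$ for $|\vec p\,|\ge\eta/2$. Then $F=\chi f$ satisfies
$\|F\|\to1$.

If both $\vec p$ and $\vec p+z\vec n$ lie in the ball of radius $\eta$, then
$b_{\Gamma u}\le(1+C\eta)M$ and
$$
|F(\vec p+z\vec n)-F(\vec p\,)|^2\le(1+\eta)|f(\vec p+z\vec n)-f(\vec p\,)|^2
+C_\eta z^2|f(\vec p\,)|^2 .
$$
For all other pairs the left side vanishes unless $|z|\ge\eta/2$. Since
$\int b_{\Gamma u}(z)\min(1,z^2)\,dz=O(\Gamma)$, we obtain
$$
{\cal E}[b_{\Gamma u}\omega;F]\le(1+C\eta)\,{\cal E}[M\omega;f]+C_\eta\Gamma .
$$
Together with (\ref{G}), (\ref{cert}) and (\ref{U}), this gives
\begin{equation}
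\label{schr}
(1+C\eta)D+o(\Gamma^{2/3})\ge\big\langle F,[\alpha\vec p^{\,2}+Y(\vec x)]F\big\rangle,
\qquad Y=\tfrac13\,\overline{2G_0+G_{s_0}} .
\end{equation}

It remains to compare $Y$ with $\beta|\vec x|$. Fix a large $\rho$. By (\ref{Gs}),
$$
Y\ge(1-o(1))\,\beta|\vec x|\qquad\mbox{for }\ |\vec x|\le\rho\,\Gamma^{-1/3}.
$$
The inequality $\omega\ge1/3$ implies $Y\ge\frac13\overline{(1-e^{-|\xi|})}$ everywhere.
Hence
$$
Y\ge(1-o(1))\,\Gamma^{2/3}u_0\rho/12\qquad\mbox{for }\
|\vec x|\ge\tfrac12\rho\,\Gamma^{-1/3}.
$$
Choose smooth functions $\theta_1,\theta_2$ of $\Gamma^{1/3}\vec x/\rho$, supported in
these two regions, with $\theta_1^2+\theta_2^2=1$. The localization identity
\cite{CFKS} reads
$$
\vec p^{\,2}=\sum_j\theta_j\vec p^{\,2}\theta_j-\sum_j|\nabla\theta_j|^2 .
$$
It shows that the right side of (\ref{schr}) is at least
$$
\big[(1-o(1))\min(\lambda,\ \Gamma^{2/3}u_0\rho/12)-C\Gamma^{2/3}\rho^{-2}\big]\,\|F\|^2 .
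$$
Let $\Gamma\to0$, then $\rho\to\infty$ and $\eta\to0$. We get
$\liminf\,(\inf D/\lambda)\ge1$, which completes the proof of (\ref{main}).

\medskip
The result tolerates a momentum dependence of the undecayed states, such as the phase
factor discussed in \cite{St06}. Let these states be $c(m,\vec p\,)f(\vec p\,)$, with
$\int|c|^2\sigma(dm)=1$ and $|c-1|\le C\min(1,|m-1|)$. The vector in (\ref{model}) then
changes in norm by at most $C\int\min(1,|m-1|)\,\sigma(dm)=O(\varepsilon)$. So (\ref{main})
remains valid.


\section{CONCLUSION}
\label{con}

The speeding-up (\ref{old}) needs no non-normalizable states, and $\gamma$ is not its
largest value. For survival probabilities, $\gamma$ is the unattained lower limit of the
exact factors that are even in $\vec v$, and there is no upper limit. For detectors
insensitive to position, $\gamma$ lies inside an interval that ends at the Doppler factor.
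ED belongs to the same interval, so the two effects do not conflict. They refer to
different motions of the detector.

The law (\ref{law}) is exact for a comoving detector. For other detectors the two terms of
(\ref{shape}) compete. The first is due to the spread of velocities, the effect studied in
\cite{Ed}. The second is due to the relativity of simultaneity across the packet, the effect
studied in \cite{GG}. Balancing position against momentum is a familiar idea in the theory
of quantum clocks \cite{SW}. Eq.~(\ref{main}) gives the exact outcome of this balance for
the decay law, and shows that no shape of the packet does better.

The optimum is approached by Airy packets of size
$\ell\approx0.43\,(u_0/\Gamma m_0^2)^{1/3}$. This is much larger than the Compton
wavelength. Accordingly, the unavoidable deviation is of order $(\Gamma/m_0)^{2/3}$, much
larger than $\Gamma/m_0$. For the neutral pion, $\Gamma/m_0\approx6\cdot10^{-8}$, while
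the leading term of (\ref{main}) at $u_0=0.9$ is about $4\cdot10^{-6}$.

Eqs.~(\ref{R}) and (\ref{limit}) hold for any interaction and spin. Eq.~(\ref{main}) is
proved for a narrow spinless resonance. The supremum in (\ref{D}) runs over both signs of
time, for which (\ref{old}) also holds. For real $f$, including the optimal packets,
positive times suffice. States of different sharp momenta \cite{St96,Sh04} are not boosts
of one another, and (\ref{main}) places no restriction on their comparison.


\newpage
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\begin{center}
{\bf APPENDIX}
\end{center}
\vspace*{0.1cm}

Here Eqs.~(\ref{rep0}), (\ref{rep}) and (\ref{any}) are derived. Denote $I=[1/2,3/2]$.
The constants depend only on $u_0$, and in the derivation of (\ref{any}) also on $g$.

\emph{Change of variable in the Breit--Wigner density.} Let $y(m)$ satisfy $y(1)=0$,
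$y'(1)=1$ and $|(\ln y')'|\le C$ on $I$. Let $j(m)=1+O(|m-1|)$ on $I$. Consider
$$
\tilde b(y)=j(m)\,b_{\Gamma/2}(m-1)/y'(m),
$$
and set $\tilde b=0$ outside $y(I)$. Then
\begin{equation}
\label{a1}
|\tilde b(y)-b_{\Gamma/2}(y)|\le C\min(1,|y|)\,b_{\Gamma/2}(y).
\end{equation}
Indeed, $y/(m-1)$ is bounded above and below and equals $1+O(|m-1|)$. The ratio
$b_{\Gamma/2}(m-1)/b_{\Gamma/2}(y)$ lies between $1$ and $y^2/(m-1)^2$. Outside $y(I)$ the
quantity $|y|$ is bounded below. The integral of the right side of (\ref{a1}) is
$O(\Gamma\ln\frac1\Gamma)$.

\emph{The packet at rest.} We have $W_0(\tau)=\langle|\int e^{-iE_m\tau}\sigma(dm)|^2\rangle$,
which is even in $\tau$. Replacing $\sigma$ by the restriction of $b_{\Gamma/2}(m-1)$ to $I$
costs $O(\varepsilon)$. Take $y=E(E_m-E)$ and $j=1$. Then $(\ln y')'=1/m-m/E_m^2$ is bounded
uniformly in $\vec p$. By (\ref{a1}), the modulus of the integral is
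$e^{-\Gamma|\tau|/2E}+O(\varepsilon)$. This proves (\ref{rep0}).

\emph{Removal of the time dependence.} Let $p$ be the component of momentum along $\vec n$.
The transverse components are unchanged by the boost. They are not written, and all
estimates are uniform in them. The boosted momentum and energy are
$$
p'=\gamma_u(p+uE_m),\qquad E'=\gamma_u(E_m+up)=\frac{p'}u-\frac p{\gamma_uu}\,.
$$
The last expression does not contain the mass. So time evolution amounts to two space
translations, as was also noted in \cite{GG}. Eq.~(\ref{model}) becomes
\begin{equation}
\label{a2}
W_{\vec u}(\gamma_u\tau)=\|T\,e^{ip\tau/u}f\|^2,\qquad
T=\int\sigma(dm)\,B_1^\dag B_m,\qquad \|T\|\le1 .
\end{equation}
The operator $T$ is real, so $W_{\vec u}$ is even for real $f$. It does not depend on time,
which is why the estimates below are uniform in time.

\emph{The kernel of $T$.} Define $q(m,p)$ by $q+uE(q)=p+uE_m(p)$. Then
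$(B_1^\dag B_mf)(q)=J^{-1/2}f(p)$, where
\begin{equation}
\label{a3}
J=\frac{\partial q}{\partial p}=\frac{1+up/E_m(p)}{1+uq/E(q)},\qquad
\frac{\partial q}{\partial m}=\frac{um}{E_m(p)\,[1+uq/E(q)]}\,.
\end{equation}
At $m=1$ one has $q=p$, $J=1$ and $\partial q/\partial m=ur(p)$.

The expressions $1+up/E_m$ and $1+uq/E$ lie between $1-u_0$ and $2$. The first derivatives
of $p/E_m(p)$ and $q/E(q)$ are bounded for $m\in I$. So the first derivatives of $\ln J$ and
of $\ln(\partial q/\partial m)$ are bounded there. Note also that
\begin{equation}
\label{a4}
r\le(1-u_0)^{-1},\qquad |\partial\ln r/\partial p|\le2(1-u_0)^{-1}.
\end{equation}

Again replace $\sigma$ by the Breit--Wigner density restricted to $I$. Since $B_1^\dag B_m$
is unitary, $T$ changes in norm by $O(\varepsilon)$. The new operator has the kernel
$b_{\Gamma/2}(m-1)J^{1/2}/(\partial q/\partial m)$, with $m$ expressed through $q$ and $p$.
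Apply (\ref{a1}) with $y=(q-p)/(ur(p))$ and $j=J^{1/2}$. The kernel differs from
$$
T_0(q,p)=b_{h(p)}(q-p)
$$
by at most $C\min(1,|y|)\,b_{h(p)}(q-p)$.

The integral of this bound over $q$ is $O(\Gamma\ln\frac1\Gamma)$. So is its integral
over $p$. Indeed, for $|p-q|\le1$, (\ref{a4}) allows us to replace $r(p)$ by $r(q)$ at the
cost of a constant factor. For $|p-q|>1$ the bound is at most $C\Gamma/(p-q)^2$. By Schur's
test, the norm of an integral operator is at most the geometric mean of the suprema of
these two integrals. Hence
\begin{equation}
\label{a5}
\|T-T_0\|=O(\varepsilon).
\end{equation}

\emph{The moving packet.} The convolution of $b_h$ and $b_{h'}$ is $b_{h+h'}$. So
$T_0^\dag T_0$ has the symmetric kernel $M=b_{h(p)+h(q)}(p-q)$. Put
$X(p,q)=M\cos[(p-q)\tau/u]$. By (\ref{a2}) and (\ref{a5}), the left side of (\ref{rep})
equals, up to $O(\varepsilon)$,
\begin{equation}
\label{a6}
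\begin{split}
\iint Xf^*(q)f(p)\,dp\,dq={}&\int|f(p)|^2\Big[\int X\,dq\Big]dp\\
&-\frac12\iint X\,|f(p)-f(q)|^2\,dp\,dq .
\end{split}
\end{equation}
Integration over the transverse momenta is understood.

Now use $|\partial\ln b_h/\partial\ln h|\le1$ and (\ref{a4}). For $z=p-q$ with $|z|\le1$
they give $|M-b_{2h(p)}(z)|\le C|z|\,b_{2h(p)}(z)$. For $|z|>1$ both kernels are at most
$C\Gamma/z^2$. Therefore
$$
\int X\,dq=e^{-2h(p)|\tau|/u}+O\big(\Gamma\ln\tfrac1\Gamma\big)
=e^{-r(p)|s|}+O(\varepsilon).
$$
Substitution in (\ref{a6}) gives (\ref{rep}).

\emph{Arbitrary mass distribution.} Let $f$ be the packet in (\ref{any}). Put
$$
\psi_m(q)=e^{i(m-\gamma_uE')\tau}J^{-1/2}f(p),\qquad \|\psi_m\|=1 .
$$
Then $W_{\vec u}(\gamma_u\tau)=\|\int e^{-im\tau}\psi_m\,\sigma(dm)\|^2$.

Differentiate $\psi_m$ with respect to $m\in I$ at fixed $q$, i.e., at fixed $p'$. As
$\partial E'/\partial m=m/E'$, the derivative of the phase is $\tau[1-m/(E_m+up)]$. On the
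support of $f$ this is $O(\delta|\tau|)$. By (\ref{a3}), the derivative of $J^{-1/2}f(p)$
has norm $O(1/\delta)$. So
$$
\|\psi_m-\psi_1\|\le C\min\big\{1,\,|m-1|(\delta^{-1}+\delta|\tau|)\big\}.
$$
For $m\notin I$ this bound is trivial. Replacing $\psi_m$ by $\psi_1$ in the integral yields
$A_0(\tau)\psi_1$, and (\ref{any}) follows. The argument also covers $u=0$, when $q=p$.


\end{document}
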